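\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\dl}{dl}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sym}{\mathrm{S}}

\begin{document}

\title[Navarro's question for solvable groups]{Derived lengths of Sylow subgroups and character degrees divisible by $p$: Navarro's question for solvable groups}
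\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Navarro asked whether the derived length of a Sylow $p$-subgroup of a finite group exceeds by at most one the number of distinct irreducible character degrees divisible by $p$. We show that the answer is yes for all solvable groups and all primes. More generally, the inequality holds for the Sylow $p$-subgroups of a solvable normal subgroup $N$ of an arbitrary finite group, counting only characters that are nontrivial on $N$. The proof does not use the classification of finite simple groups.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime and let $P$ be a Sylow $p$-subgroup of a finite group $G$. Write $\cd(G)$ for the set of irreducible character degrees of $G$, and $\cd_p(G)$ for the set of those divisible by $p$. By the It\^o--Michler theorem, $P$ is abelian when $\cd_p(G)$ is empty. Isaacs, Moret\'o, Navarro and Tiep \cite{IMNT} showed that $P$ is metabelian when $|\cd_p(G)|=1$. Navarro \cite{Navarro_a} asked whether the derived length of $P$ always satisfies
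\begin{equation}\label{eq:N}
\dl(P)\le |\cd_p(G)|+1.
\end{equation}
For $G=P$, this is Taketa's inequality \cite[Theorem 5.12]{Isaacs}.

Cossey, Lewis, Schaeffer Fry and Tong-Viet \cite{CLST} recently proved the weaker inequality in which characters, rather than degrees, are counted. See \cite{Cossey,JZ} for further results of that kind. Less is known about degrees. For solvable groups, Moret\'o \cite{Moreto} bounded $\dl(P)$ in terms of the number of $p$-parts of character degrees, but to our knowledge \eqref{eq:N} has remained open for these groups.

We prove \eqref{eq:N} for solvable groups, in a relative form. For $N\lhd G$, let $\cd_p(G|N)$ be the set of degrees divisible by $p$ of those $\chi\in\Irr(G)$ with $N\not\le\ker\chi$.

\begin{theorem}\label{th:main}
Let $N$ be a solvable normal subgroup of a finite group $G$, let $p$ be a prime, and let $P$ be a Sylow $p$-subgroup of $N$. Then
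\[
\dl(P)\le|\cd_p(G|N)|+1.
\]
In particular, \eqref{eq:N} holds whenever $\bO^{p'}(G)$ is solvable.
\end{theorem}

Equality holds for $p=2$ when $G=N$ is $\Sym_4$ or a Sylow $2$-subgroup of $\Sym_8$. When $N$ is a $p$-group, the theorem follows from a result of Isaacs and Knutson \cite[Theorem 3.1]{IK}.

We also control the size of the degrees. A character is called \emph{monomial} here if it is induced from a linear character of a subgroup; it need not be irreducible. Theorem \ref{th:main} follows by applying the next result to the regular character.

\begin{theorem}\label{th:monomial}
Let $G$, $N$ and $P$ be as in Theorem \ref{th:main}. If $G$ has a monomial character of degree $n$ whose kernel does not contain the $i$th derived subgroup $P^{(i)}$, then at least $i$ members of $\cd_p(G|N)$ are at most $n$.
\end{theorem}

The proof combines two known ways of separating degrees. Taketa's argument, extended by Isaacs \cite{Isaacs75} and Berger \cite{Berger}, orders them by size. Isaacs and Knutson \cite{IK} order them by $p$-part; see also Dastouri \cite{Dastouri}. We order by size for as long as possible. The only obstruction is a section of symplectic type, and there we compare $p$-parts. Lemma \ref{lem:descent} shows that this can be done without exceeding the bound $n$, which is what allows the two orderings to be used in one induction.

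To handle such a section, we need the following result on symplectic groups. We write $v^L$ for the orbit of $v$ under $L$.

\begin{theorem}\label{th:symplectic}
Let $V$ be a nondegenerate symplectic space of dimension $2s$ over $\FF_p$, and let $L\le\Sp(V)$. Let $K\ne1$ be a solvable normal subgroup of $L$ such that $\bO^p(K)=K$ and $V$ is a completely reducible $K$-module. Then some irreducible character of $L$ of degree at most $p^s$ lies over a nonprincipal linear character of $K$.

If there is no such character of degree less than $p^s$, then either $p=3$, $s=1$ and $L=\SL_2(3)$, or $p=2$ and there is $v\in V$ such that one of the following holds:
\begin{enumerate}[\rm(a)]
\item $s=1$, $K\cong C_3$ and $|v^K|=|v^L|=3$;
\item $s=2$, $K\cong C_3\times C_3$, $|v^K|=3$ and $|v^L|\le6$;
\item $s=2$, $K\cong C_5$ is irreducible on $V$, $|L|=20$, $|v^K|=5$ and $|v^L|=10$;
\item $s=3$, $K$ is irreducible on $V$, $|v^{K'}|=3$, $|v^K|=9$ and $|v^L|\le36$.
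\end{enumerate}
\end{theorem}

Navarro has also asked whether $\dl(D)\le|\cd(B)|$ for every $p$-block $B$ with defect group $D$, where $\cd(B)$ is the set of degrees of the irreducible characters in $B$. Giannelli, Mart\'inez and Schaeffer Fry \cite{GMS} proved this for principal blocks with at most three degrees. For solvable groups we can remove the restriction on the number of degrees.

\begin{corollary}\label{cor:block}
Let $B_0$ be the principal $p$-block of a finite solvable group $G$, and let $P$ be a Sylow $p$-subgroup of $G$. Then the characters of positive height in $B_0$ have at least $\dl(P)-1$ distinct degrees. In particular, $\dl(P)\le|\cd(B_0)|$.
\end{corollary}

We do not settle \eqref{eq:N} for all finite groups, or the block question for all blocks of solvable groups. The general case of \eqref{eq:N} needs a further idea, since Theorem \ref{th:monomial} fails for nonsolvable $N$.

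\begin{example}
Let $G=N=\mathrm{A}_6$ and $p=2$. The permutation character of degree $6$ is monomial and faithful, and $P'\neq1$. However, the least even degree of $G$ is $8$.
\end{example}

Section \ref{s:prelim} contains the facts about monomial characters that we need. In Section \ref{s:solv} we deduce Theorems \ref{th:main} and \ref{th:monomial} from Theorem \ref{th:symplectic}, which is proved in Section \ref{s:symp}. Corollary \ref{cor:block} is proved in Section \ref{s:block}.

\medskip\noindent\textbf{Notation.} All groups are finite, and our notation for characters is that of \cite{Isaacs}. A character is \emph{nontrivial on} $Y$ if its kernel does not contain $Y$. The stabilizer of $\theta$ in $T$ is $T_\theta$, and the $p$-part of an integer $c$ is $c_p$.

\section{Preliminaries on monomial characters}\label{s:prelim}

For a solvable normal subgroup $Y\ne1$ of $G$, we define two numbers.
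\begin{itemize}
\item $m(Y)$ is the least degree of a monomial character of $G$ that is nontrivial on $Y$.
\item $\ell(Y)=\ell_G(Y)$ is the least degree of an irreducible character of $G$ lying over a nonprincipal linear character of $Y$.
\end{itemize}
We put $m(1)=\ell(1)=\infty$. If $Y\le T\le G$, then induction of characters gives
\begin{equation}\label{eq:ind}
\ell_G(Y)\le|G:T|\,\ell_T(Y).
\end{equation}
The first lemma is a form of Taketa's argument.

\begin{lem}\label{lem:taketa}
Let $Y$ be a solvable normal subgroup of $G$. Then $\ell(Y)\le m(Y)$, and $m(Y)<|G:U|$ for every subgroup $U$ that does not contain $Y$.
\end{lem}

\begin{proof}
Suppose that $Y\not\le U$, and let $A$ be the last term of the derived series of $Y$ not contained in $U$. Since $A'\le U\cap A<A$, there is a nonprincipal linear character $\lambda$ of $A$ that is trivial on $U\cap A$. The group $U$ permutes these characters, so $|U:U_\lambda|<|A:U\cap A|$. Extend $\lambda$ to $U_\lambda A$ by making it trivial on $U_\lambda$. The induced character of $G$ is nontrivial on $Y$, and its degree is at most
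\[
|G:UA|\,|U:U_\lambda|<|G:UA|\,|A:U\cap A|=|G:U|.
\]

Now let $Y\neq1$, and let $\mu$ be a linear character of a subgroup $U$ such that $\mu^G$ is nontrivial on $Y$ and has degree $m(Y)$. By the first paragraph, $Y\le U$. Thus $\mu_Y\ne1_Y$, and every irreducible constituent of $\mu^G$ lies over $\mu_Y$.
\end{proof}

\begin{lem}\label{lem:residual}
Let $M$ be a solvable normal subgroup of $G$ with $\bO^{p'}(M)=M$, and suppose that $K=\bO^p(M)\ne1$. Then $p$ divides $\ell(K)$, and $m(M)<\ell(K)$.
\end{lem}

\begin{proof}
Let $\psi\in\Irr(G)$ have degree $\ell(K)$ and lie over a nonprincipal linear character $\mu$ of $K$. As $\bO^p(K)=K$, the order of $\mu$ is prime to $p$. If $\mu$ were $M$-invariant, it would extend to a linear character of $M$ of the same order \cite[Corollary 6.27]{Isaacs}, contrary to $\bO^{p'}(M)=M$. So the $M$-orbit of $\mu$ has length a nontrivial power of $p$. This length divides $|G:G_\mu|$, which divides $\psi(1)$. Lemma \ref{lem:taketa} gives $m(M)<|G:G_\mu|\le\psi(1)$.
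\end{proof}

\begin{lem}\label{lem:orbits}
Let $Y$ be a solvable normal subgroup of $G$, and let $G$ act transitively on $\Omega$. If the $Y$-orbits have length $k$ and the $Y'$-orbits have length $k'<k$, then $\ell(Y)\le|\Omega|(1/k'-1/k)$.
\end{lem}

\begin{proof}
In the permutation module $\CC\Omega$, take the $Y'$-fixed vectors modulo the $Y$-fixed vectors. This $G$-module has the stated dimension, and its $Y$-constituents are linear and nonprincipal.
\end{proof}

The next lemma is standard; see \cite[\S1]{MW}.

\begin{lem}\label{lem:primitive}
Let $H$ be a finite primitive irreducible linear group over an algebraically closed field. Let $E$ be a nonabelian normal $r$-subgroup of $H$, where $r$ is a prime. Then $\bZ(E)$ consists of scalars, $|E'|=r$, and commutation makes $E/\bZ(E)$ a nondegenerate symplectic space over $\FF_r$, say of dimension $2a$. This space has no nonzero $H$-invariant totally isotropic subspace, and the irreducible constituents of $E$ have degree $r^a$.
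\end{lem}

\begin{proof}
By primitivity, every abelian normal subgroup of $H$ is scalar. If $E$ had class $c\ge3$, then $\gamma_{c-1}(E)$ would be abelian and noncentral. So $E'$ is central and cyclic, of order $r^b$, say. If $b\ge2$, the $r^{b-1}$th powers in $E$ generate an abelian noncentral characteristic subgroup. Hence $b=1$ and $E/\bZ(E)$ is elementary abelian. An invariant totally isotropic subspace has abelian normal preimage, so it is zero. Finally, $r$ is not the characteristic, and \cite[Theorem 2.31]{Isaacs} gives the degree.
\end{proof}

Suppose that $\theta\in\Irr(X)$ and that $X/\bZ(\theta)$ is abelian. Then $\theta(1)^2=|X:\bZ(\theta)|$, and $\theta$ vanishes off $\bZ(\theta)$; see \cite[Corollary 2.30 and Theorem 2.31]{Isaacs}.

\begin{lem}\label{lem:extend}
Let $X\lhd T$, and let $\theta\in\Irr(X)$ be $T$-invariant with $X/\bZ(\theta)$ abelian. Then every $\lambda\in\Irr(X/\bZ(\theta))$ extends to $T_\lambda$.
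\end{lem}

\begin{proof}
A representation affording $\theta$ extends to a projective representation of $T$. Conjugation then makes the algebra of $\theta(1)\times\theta(1)$ matrices an ordinary $T$-module. Its restriction to $X$ affords $\theta\bar\theta$, the regular character of $X/\bZ(\theta)$. So the $\lambda$-eigenspace is a line, and $T_\lambda$ acts on it.
\end{proof}

The following lemma lets us lower the $p$-part of a degree while staying below a given monomial degree.

\begin{lem}\label{lem:descent}
Let $X\lhd G$, $\theta\in\Irr(X)$ and $T=G_\theta$. Assume that $V=X/\bZ(\theta)$ is abelian of order $p^{2s}>1$. Suppose that $\chi\in\Irr(G)$ lies over $\theta$ and is a constituent of a monomial character of degree $n$.
\begin{enumerate}[\rm(a)]
\item There are a subgroup $T_0$ with $X\le T_0\le T$ and a $T_0$-invariant subgroup $A\le V$ such that $|A|\le p^s$, the preimage of $A$ in $X/\ker\theta$ is abelian, and
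\[
n\ge|G:T_0|\,|V:A|.
\]
\item There are a subgroup $T_1$ with $X\le T_1\le T$ and $|T:T_1|<p^s$, and a nonprincipal $\lambda\in\Irr(V)$, such that $U=(T_1)_\lambda$ satisfies
\[
|G:U|<n\quad\text{and}\quad|G:U|_p<\chi(1)_p.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) Write the monomial character as $\mu^G$, where $\mu$ is a linear character of $R\le G$. Put $Z=\bZ(\theta)$, $Y=R\cap X$ and $\sigma=(\mu_Y)^X$. By Mackey's formula, $(\mu^G)_X$ is the sum of the conjugates $\sigma^g$, one for each coset $RXg$. After conjugating $(R,\mu)$, we may assume that $\theta$ is a constituent of $\sigma$.

Let $A=YZ/Z$ and $T_0=T\cap RX$. Since $X'\le Z$, the group $T_0$ normalizes $YZ$. Since $\mu_Y$ is a constituent of $\theta_Y$, we have $\theta=p^s\mu$ on $Y\cap Z$. In particular $Y'\le\ker\theta$, so $YZ/\ker\theta$ is abelian. As $\theta$ vanishes off $Z$,
\[
[\sigma,\theta]=[\mu_Y,\theta_Y]=p^s|Y\cap Z|/|Y|=p^s/|A|.
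\]
Thus $|A|\le p^s$. Exactly $|T:T_0|$ cosets $RXg$ meet $T$, so $\theta$ has multiplicity at least $|T:T_0|p^s/|A|$ in $(\mu^G)_X$. Each of the $|G:T|$ conjugates of $\theta$ has the same multiplicity. Taking degrees proves (a).

(b) Note that $|G:T|p^s$ divides $\chi(1)$. Suppose first that $|T:T_0|\ge p^s$. Then $n\ge|G:T|p^{2s}$ by (a). Take $T_1=T$, and choose a nonprincipal $\lambda\in\Irr(V)$ fixed by a Sylow $p$-subgroup of $T$. Then $|G:U|<|G:T|p^{2s}\le n$ and $|G:U|_p=|G:T|_p<\chi(1)_p$.

Suppose now that $|T:T_0|<p^s$. Take $T_1=T_0$, and choose a nonprincipal $\lambda\in\Irr(V/A)$ fixed by a Sylow $p$-subgroup of $T_0$. Then $|G:U|<|G:T_0||V:A|\le n$, and
\[
|G:U|_p=|G:T_0|_p<|G:T|_p\,p^s\le\chi(1)_p.\qedhere
\]
\end{proof}

\section{Solvable normal subgroups}\label{s:solv}

In this section we assume Theorem \ref{th:symplectic}. Fix $G$, $N$ and $P$ as in Theorem \ref{th:main}, and put $\mathcal D=\cd_p(G|N)$. For $i\ge0$, let $M_i$ be the normal closure of $P^{(i)}$ in $G$, and let $K_i=\bO^p(M_i)$. Then $M_i\le N$, $\bO^{p'}(M_i)=M_i$ and $M_{i+1}\le M_i'$.

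\begin{thm}\label{thm:induction}
The following hold for every $i\ge1$.
\begin{enumerate}
\item[$(\mathrm A_i)$] If $K_{i-1}\ne1$, then at least $i$ members of $\mathcal D$ are at most $\ell(K_{i-1})$.
\item[$(\mathrm B_i)$] Suppose that $\chi\in\Irr(G)$ is nontrivial on $M_i$, trivial on $K_{i-1}$, and a constituent of a monomial character of degree $n$. Then $\chi(1)\in\mathcal D$, and at least $i$ members $c$ of $\mathcal D$ satisfy
\begin{equation}\label{eq:good}
c\le n,\qquad\text{and either }c\le\chi(1)\text{ or }c_p\le\chi(1)_p.
\end{equation}
\item[$(\mathrm C_i)$] If $M_i\ne1$, then at least $i$ members of $\mathcal D$ are at most $m(M_i)$.
\end{enumerate}
\end{thm}

\begin{proof}
We use induction on $i$, noting that $(\mathrm C_0)$ holds trivially.

If $K_{i-1}\ne1$, Lemma \ref{lem:residual} gives $\ell(K_{i-1})\in\mathcal D$ and $m(M_{i-1})<\ell(K_{i-1})$. So $(\mathrm A_i)$ follows from $(\mathrm C_{i-1})$.

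Next, $(\mathrm C_i)$ follows from $(\mathrm A_i)$ and $(\mathrm B_i)$. Indeed, let $\rho$ be monomial of degree $m(M_i)$ and nontrivial on $M_i$. If $\rho$ is nontrivial on $K_{i-1}$, then $\ell(K_{i-1})\le\rho(1)$ by Lemma \ref{lem:taketa}, and $(\mathrm A_i)$ applies. Otherwise, apply $(\mathrm B_i)$ to a constituent of $\rho$ that is nontrivial on $M_i$.

It remains to prove $(\mathrm B_i)$. Put $X=M_{i-1}$, and let $\theta\in\Irr(X)$ lie under $\chi$. Then $X/\ker\theta$ is a $p$-group, and it is nonabelian because $M_i\le X'$. Hence $p$ divides $\chi(1)$, so $\chi(1)$ is a member of $\mathcal D$ satisfying \eqref{eq:good}. We may therefore assume that $i\ge2$. Put $M=M_{i-2}$ and $K=K_{i-2}$.

If $m(X)<\chi(1)$, then $(\mathrm C_{i-1})$ supplies $i-1$ smaller members of $\mathcal D$. If $\ell(K)<\chi(1)$, then $(\mathrm A_{i-1})$ does so. We may thus assume that $m(X)\ge\chi(1)$ and $\ell(K)\ge\chi(1)$. By Lemma \ref{lem:taketa},
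\begin{equation}\label{eq:index}
\text{every subgroup of $G$ of index at most $\chi(1)$ contains $XK$.}
\end{equation}

Let $T=G_\theta$ and $u=|G:T|$, and let $\xi\in\Irr(T)$ be the Clifford correspondent of $\chi$ over $\theta$. Write $\xi=\varphi^T$, where $\varphi$ is a primitive character of $H\le T$. By \eqref{eq:index}, $XK\le H$. The restriction $\varphi_X$ is a multiple of $\theta$, so Lemma \ref{lem:primitive} applies to $X/\ker\theta$, viewed inside $H/\ker\varphi$. It shows that $V=X/\bZ(\theta)$ is a symplectic space of dimension $2s$ over $\FF_p$, where $\theta(1)=p^s$.

The group $T$ centralizes $\bZ(\theta)/\ker\theta$, and so
\[
L=T/\bC_T(V)\le\Sp(V).
\]
No nonzero totally isotropic subspace is $H$-invariant. Hence every $T$-submodule of $V$ is nondegenerate, and $V$ is a completely reducible $T$-module. Finally, $X/\ker\theta$ has exactly $|V|$ automorphisms that are trivial on its cyclic center and on $V$. These are the inner automorphisms, so
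\begin{equation}\label{eq:inner}
\text{$\bC_T(V)$ acts on $X/\ker\theta$ by inner automorphisms.}
\end{equation}

\medskip
(1) \emph{Assume that $K$ centralizes $V$.}

We claim that $M\not\le T$. Otherwise the image of $M$ in $L$ is a normal $p$-subgroup, which is trivial by complete reducibility. By \eqref{eq:inner}, $M$ then induces an abelian group of automorphisms of $X/\ker\theta$. This is impossible, as $X\le M'$ and $X/\ker\theta$ is nonabelian. Thus $m(M)<u$ by Lemma \ref{lem:taketa}, and $(\mathrm C_{i-2})$ gives $i-2$ members of $\mathcal D$ less than $u$.

Take $T_1$, $\lambda$ and $U$ as in Lemma \ref{lem:descent}(b). Since $|G:T_1|<up^s\le\chi(1)$, we have $K\le T_1$ by \eqref{eq:index}, and hence $K\le U$. By Lemma \ref{lem:extend}, $\lambda$ has an extension $\hat\lambda$ to $U$. Replacing $\hat\lambda$ by its $p$-part, we may assume that it has $p$-power order, so that it is trivial on $K=\bO^p(K)$. Choose an irreducible constituent $\psi$ of $\hat\lambda^G$ with
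\[
\psi(1)_p\le|G:U|_p<\chi(1)_p.
\]
Then $\psi$ is nontrivial on $M_{i-1}$ and trivial on $K_{i-2}$, and $\hat\lambda^G$ has degree less than $n$. So $(\mathrm B_{i-1})$ applies to $\psi$. In particular, $\psi(1)\in\mathcal D$.

If $\psi(1)\ge u$, then $\psi(1)$, $\chi(1)$ and the $i-2$ members less than $u$ are distinct and satisfy \eqref{eq:good}. If $\psi(1)<u$, use instead the $i-1$ members $c$ supplied by $(\mathrm B_{i-1})$. Each satisfies $c<n$, and either $c\le\psi(1)<\chi(1)$ or $c_p\le\psi(1)_p<\chi(1)_p$. They therefore satisfy \eqref{eq:good} and differ from $\chi(1)$. This finishes case (1).

\medskip
(2) \emph{Assume that $K$ acts nontrivially on $V$.}

By Clifford's theorem, the image $\bar K$ of $K$ in $L$ satisfies the hypotheses of Theorem \ref{th:symplectic}. Using \eqref{eq:ind}, we obtain
\[
up^s\le\chi(1)\le\ell(K)\le u\,\ell_L(\bar K)\le up^s.
\]
Equality holds throughout. Thus $\xi_X=\theta$, and $(L,\bar K)$ is one of the exceptions in Theorem \ref{th:symplectic}. Also $m(M)<\ell(K)=\chi(1)$ by Lemma \ref{lem:residual}, so $(\mathrm C_{i-2})$ gives $i-2$ members of $\mathcal D$ less than $\chi(1)$. It suffices to find $c\in\mathcal D$ with
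\begin{equation}\label{eq:extra}
\chi(1)<c\le n\quad\text{and}\quad c_p\le\chi(1)_p.
\end{equation}

We first bound $n$ from below. Take $T_0$ and $A$ as in Lemma \ref{lem:descent}(a), so that $A$ is totally isotropic. If $A=0$, then $n\ge up^{2s}$. If $A\ne0$, then $T_0<T$ and $n\ge2up^s$. If $A\ne0$ and $K$ is irreducible on $V$, then $K\not\le T_0$, so $|G:T_0|>up^s$ by \eqref{eq:index}. Therefore
\begin{equation}\label{eq:n}
n\ge2up^s,\qquad\text{and } n\ge up^{2s}\text{ if $K$ is irreducible on $V$.}
\end{equation}

Suppose that $p=3$, so that $L=\SL_2(3)$. Let $\eta\in\Irr(L)$ have degree $2$. By Gallagher's theorem and the Clifford correspondence, $(\xi\eta)^G$ is irreducible and lies over $\theta$. Its degree $c=2\chi(1)$ satisfies \eqref{eq:extra}.

Now suppose that $p=2$. The symplectic form identifies $V$ with $\Irr(V)$ as a $T$-module. Let $\lambda\in\Irr(V)$ correspond to the vector $v$ of Theorem \ref{th:symplectic}, and let $\Omega$ be the $G$-orbit of $\lambda$ in $\Irr(X)$. By Lemma \ref{lem:extend}, $\lambda$ has an extension $\hat\lambda$ to $T_\lambda$. Let $c$ be the degree of an irreducible constituent of $\hat\lambda^G$. This constituent lies over $\lambda$, so it is nontrivial on $N$. Moreover, $|\Omega|$ divides both $c$ and $u|v^L|$, and $c\le u|v^L|$.

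Lemma \ref{lem:orbits}, with $\ell(K)=2^su$, gives the lower bounds for $|\Omega|$ in the following table. These leave only the listed values of $c$. The last column comes from \eqref{eq:n}.
\[
\begin{array}{c|c|c|c|c|c|c}
\text{case}&\chi(1)&1/|v^{K'}|-1/|v^K|&|\Omega|\ge&u|v^L|\le&c&n\ge\\ \hline
\text{(a)}&2u&2/3&3u&3u&3u&4u\\
\text{(b)}&4u&2/3&6u&6u&6u&8u\\
\text{(c)}&4u&4/5&5u&10u&5u\text{ or }10u&16u\\
\text{(d)}&8u&2/9&36u&36u&36u&64u
\end{array}
\]
In every case $c$ satisfies \eqref{eq:extra}. We must still show that $c$ is even. This is clear unless $u$ is odd and we are in case (a) or (c), which we now assume.

Since $K\le T$, the index $|M:M\cap T|$ is a power of $2$. It divides $u$, so $M\le T$. We claim that the image of $M$ in $L$ has order divisible by $4$.

As $\theta$ is nontrivial on $M_i$, there is a $G$-conjugate $Q$ of $P^{(i-2)}$ with $Q''\not\le\ker\theta$. Note that $Q\le M$ and $Q'\le X$. If the claim fails, then $Q=\bC_Q(V)\langle t\rangle$ for some $t$ whose square centralizes $V$. Hence $Q'=[\bC_Q(V),Q]$. Let $\mathfrak X$ be a representation affording $\xi$. By \eqref{eq:inner} and Schur's lemma, $\mathfrak X(\bC_Q(V))\le\CC^\times\mathfrak X(X)$. The latter group, modulo scalars, is $V$. So the image of $Q'$ in $V$ lies in $[V,t]$. This subspace is totally isotropic: for $x,y\in V$ we have $\langle xt,y\rangle=\langle x,yt\rangle$, whence
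\[
\langle x+xt,\,y+yt\rangle=2\langle x,y\rangle+2\langle x,yt\rangle=0.
\]
Thus $Q''\le\ker\theta$, a contradiction.

The claim excludes case (a), where $|L|\le6$. In case (c), it shows that $M$ maps onto $L$. The $M$-orbits on $\Omega$ then have length $10$, so $|\Omega|$ and $c$ are even. This proves $(\mathrm B_i)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:main} and \ref{th:monomial}]
Under the hypothesis of Theorem \ref{th:monomial}, we have $m(M_i)\le n$, so $(\mathrm C_i)$ gives the conclusion. For Theorem \ref{th:main}, we may assume that $P\neq1$, and we apply $(\mathrm C_i)$ with $i=\dl(P)-1$.
\end{proof}

\section{Symplectic groups}\label{s:symp}

We now prove Theorem \ref{th:symplectic}. Keep its notation, and write $\ell=\ell_L(K)$. Let $\FF$ be an algebraic closure of $\FF_p$, and put $V_\FF=V\otimes\FF$. This is a faithful, completely reducible $K$-module, so $K$ acts nontrivially on some $\FF L$-composition factor of $V_\FF$. That factor is induced from a primitive module $W$ of a subgroup $H\le L$.

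If $K\not\le H$, then $\ell<|L:H|\le2s\le p^s$ by Lemma \ref{lem:taketa}, and we are done. So assume that $K\le H$. Then $W_K$ is a multiple of a nontrivial irreducible $\FF K$-module $\kappa$. The group $K_0=K/\ker\kappa$ is a normal subgroup of the primitive linear group $H/\bC_H(W)$, and $\bO_p(K_0)=1$. We distinguish two cases, according to whether $K_0$ is abelian.

\subsection{The abelian case}

We use the following classical fact. Let $V_1$ be a nondegenerate symplectic space of dimension $2t$ over $\FF_p$. There is a finite group $\Gamma\le\GL_{p^t}(\CC)$ with an irreducible normal $p$-subgroup $E$ such that $E/\bZ(E)\cong V_1$ and $\Gamma/E\cong\Sp(V_1)$, with the natural action. For odd $p$, this group comes from the Weil representation \cite{Gerardin}. For $p=2$ it is the complex Clifford group; see \cite{BRW} and \cite[\S6]{NRS}.

\begin{lem}\label{lem:weil}
Let $V_1$ be as above and $J\le\Sp(V_1)$. Let $A\ne1$ be a cyclic normal $p'$-subgroup of $J$ whose nonidentity elements fix no nonzero vector. Then $\ell_J(A)\le p^t$, and equality implies that $p=2$ and $t\le2$.
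\end{lem}

\begin{proof}
Put $Z=\bZ(E)$. Let $\tilde A\cong A$ be a complement to $E$ in the preimage of $A$ in $\Gamma$, and let $C$ be the normalizer of $\tilde A$ in the preimage of $J$. We have $C\cap E=\bC_E(\tilde A)=Z$, so $C/Z\cong J$ by the Frattini argument.

Let $\omega$ be the natural character of $\Gamma$, and let $1\ne a\in\tilde A$. Coset representatives for $Z$ in $E$ form a basis of the matrix algebra. Conjugation by $a$ permutes the lines they span and fixes only the line of scalars. Hence $|\omega(a)|^2=1$, and $\omega(a)/p$ is not an algebraic integer. So some linear character of $\tilde A$ has multiplicity prime to $p$ in $\omega_{\tilde A}$. The multiplicities sum to $p^t$, so there are at least two such characters. Let $\mu$ be a nonprincipal one.

The $\mu$-eigenspace is a $C_\mu$-module of $p'$-dimension. It therefore has an irreducible constituent $\tau$ of $p'$-degree. A suitable power $\nu$ of $\det\tau$ has $p$-power order and extends the linear character by which $Z$ acts. Then $\nu$ is trivial on $\tilde A$, and $(\tau\nu^{-1})^C$ is an irreducible character of $C/Z$ lying over $\mu$. Its degree is that of the irreducible constituent $\tau^C$ of $\omega_C$. Thus
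\[
\ell_J(A)\le|C:C_\mu|\,\tau(1)\le p^t.
\]

If $\ell_J(A)=p^t$, then $\tau(1)=1$ and $p^t=|C:C_\mu|\le|J:\bC_J(A)|$. The constituents of $A$ on $V_1\otimes\FF$ are faithful, so $J/\bC_J(A)$ permutes their isomorphism types semiregularly. Hence $p^t\le2t$, which forces $p=2$ and $t\le2$.
\end{proof}

\begin{lem}\label{lem:abelian}
Theorem \ref{th:symplectic} holds if $K_0$ is abelian.
\end{lem}

\begin{proof}
Here $K_0$ is a cyclic $p'$-group. For $Y\lhd K$, let $V(Y)$ be the sum of the irreducible $\FF_pK$-submodules of $V$ with kernel $Y$. A module and its dual have the same kernel, so $V$ is the orthogonal direct sum of the spaces $V(Y)$. In particular, $V_1=V(\ker\kappa)$ is nondegenerate, say of dimension $2t>0$.

Let $J$ be the normalizer of $\ker\kappa$ in $L$, and put $w=|L:J|$. Then $wt\le s$. Apply Lemma \ref{lem:weil} to the images of $J$ and $K$ in $\Sp(V_1)$. With \eqref{eq:ind}, this gives
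\[
\ell\le wp^t\le p^{wt}\le p^s.
\]
Suppose that $\ell=p^s$. Then $p=2$, $t\le2$ and $w2^t=2^{wt}=2^s$. Hence $w=1$ or $(w,t)=(2,1)$, and so $s\le2$. If $s=1$, we have (a).

Let $s=2$, so that $L\le\Sp_4(2)\cong\Sym_6$. Since $\bO_2(K)=1$, the Fitting subgroup $\bF(K)$ has order $3$, $9$ or $5$. Its normalizer in $\Sym_6$ is $\Sym_3\times\Sym_3$, $\Sym_3\wr C_2$ or the Frobenius group of order $20$, respectively. In each case $K/\bF(K)$ is a $2$-group, as $\bF(K)$ is self-centralizing in $K$. Therefore $K=\bF(K)$.

If $|K|=3$, then $\ell\le2$, a contradiction. If $|K|=9$, then $V$ is the sum of two nonisomorphic irreducible $K$-submodules of order $4$. The group $L$ permutes their six nonzero vectors, and (b) holds. If $|K|=5$, then $\ell=4$ forces $|L|=20$. Now $K$ is irreducible, and the orbits of $L$ on nonzero vectors have lengths $5$ and $10$. So (c) holds.
\end{proof}

\subsection{The nonabelian case}

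\begin{lem}\label{lem:nonabelian}
Theorem \ref{th:symplectic} holds if $K_0$ is nonabelian.
\end{lem}

\begin{proof}
Let $F=\bF(K_0)$. Its center is scalar on $W$ and equals $\bC_{K_0}(F)$, so $F$ is nonabelian. If $K$ centralizes $F/\bZ(F)$, then $K_0/\bC_{K_0}(F)$ is abelian and $K_0$ has class $2$. We can therefore choose a nonabelian Sylow $r$-subgroup $E$ of $F$, with $r\ne p$, such that either
\begin{enumerate}[(i)]
\item $K$ acts nontrivially on $E/\bZ(E)$, or
\item $K_0$ is a $p'$-group of class $2$.
\end{enumerate}
By Lemma \ref{lem:primitive}, $|E/\bZ(E)|=r^{2a}$, where $r^a$ divides $\dim\kappa$.

If $p$ is odd, let $J$ be the stabilizer $L_\kappa$ of the isomorphism type of $\kappa$. If $p=2$, let $J$ be the stabilizer of the pair $\{\kappa,\kappa^*\}$. Here $\kappa\not\cong\kappa^*$, since $\bZ(E)$ acts by nontrivial scalars of odd order. Put $w=|L:J|$. All $L$-conjugates of $\kappa$ and $\kappa^*$ occur in the self-dual module $V_\FF$, so
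\begin{equation}\label{eq:dim}
wr^a\le w\dim\kappa\le
\begin{cases}2s&\text{if $p$ is odd,}\\ s&\text{if $p=2$.}\end{cases}
\end{equation}

The group $J$ acts on $K_0$, and hence on $E/\bZ(E)$. Let $\lambda\in\Irr(E/\bZ(E))$ be nonprincipal, and in case (i) choose it not to be $K$-invariant. We claim that
\begin{equation}\label{eq:local}
\ell\le|L:J_\lambda|\le w(r^{2a}-1),
\end{equation}
where the first inequality is strict in case (i).

In case (i), this follows from Lemma \ref{lem:taketa}. In case (ii), we view $\lambda$ as a linear character of $K$, and $\kappa$ as a faithful ordinary irreducible character of the $p'$-group $K_0$. By Lemma \ref{lem:extend}, $\lambda$ extends to $(L_\kappa)_\lambda$. This subgroup is $J_\lambda$ when $p$ is odd. When $p=2$, it has index at most $2$ in $J_\lambda$, and $\lambda$ has odd order. So $\lambda$ extends to $J_\lambda$ by \cite[Theorem 6.26]{Isaacs}. Now \eqref{eq:ind} proves the claim.

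\medskip
(1) \emph{Assume that $p$ is odd.}

By \eqref{eq:dim} and \eqref{eq:local}, $\ell\le4s^2-1$. This is less than $p^s$ unless $p=3$ and $s\le3$. So let $p=3$, and recall that $r\ne3$. If $s=3$, then $r^a\in\{2,4,5\}$ and $\ell\le24<27$. If $s=1$, then $\ell\le3$. Equality forces $L$ to have order divisible by $8$ and by $3$, so that $L=\SL_2(3)$.

Let $s=2$, so that $r=2$. If $a=1$, then $\ell\le6<9$. If $a=2$, then $V_\FF\cong\kappa$, $J=L$ and $K=K_0$. The only scalars in $\Sp_4(3)$ are $\pm1$, so $E$ is extraspecial of order $32$. Squaring gives an $L$-invariant nondegenerate quadratic form on $E/\bZ(E)$, whose bilinear form identifies this space with its dual. For plus type, the six nonsingular vectors span the space. For minus type, the five nonzero singular vectors span it. We may choose $\lambda$ in this invariant spanning set, and then $\ell\le6<9$.

\medskip
(2) \emph{Assume that $p=2$.}

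Now $\ell\le s^2-1\le2^s$, and the last inequality is strict unless $s=3$. Suppose that $s=3$ and $\ell=8$. Then $\dim\kappa=r^a=3$, and (ii) holds. As a $K$-module, $V_\FF\cong\kappa\oplus\kappa^*$, so $K=K_0$.

The Frobenius twist of $\kappa$ is a constituent of $V_\FF$. Twisting squares the scalars by which $\bZ(K)$ acts, so the twist is not $\kappa$ and must be $\kappa^*$. It follows that $K$ is irreducible on $V$ and that $|\bZ(K)|=3$. Since $K$ is nilpotent, $K=E$ is extraspecial of order $27$.

The group $K$ has at least one and at most twelve noncentral subgroups of order $3$. Each acts on $\kappa$ by its regular representation, and so fixes exactly three nonzero vectors of $V$. Let $v$ be such a vector. Then $|v^L|\le36$. The group $K'=\bZ(K)$ fixes no nonzero vector and lies in every subgroup of order $9$. Hence $|v^{K'}|=3$ and $|v^K|=9$, and (d) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:symplectic}]
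Combine the reduction at the start of this section with Lemmas \ref{lem:abelian} and \ref{lem:nonabelian}.
\end{proof}

\section{Block version}\label{s:block}

\begin{proof}[Proof of Corollary \ref{cor:block}]
Put $\bar G=G/\bO_{p'}(G)$. By Fong's theorem \cite[Theorem 10.20]{Navarro_b}, $\Irr(B_0)=\Irr(\bar G)$. The block $B_0$ has full defect, so the degrees of its characters of positive height form the set $\cd_p(\bar G)$. The Sylow $p$-subgroups of $\bar G$ are isomorphic to $P$, and Theorem \ref{th:main} gives $|\cd_p(\bar G)|\ge\dl(P)-1$. The principal character contributes one more degree to $\cd(B_0)$.
\end{proof}

\end{document}
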